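\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{mainlemma}{Main Lemma}
\newtheorem*{minimax}{Minimax Principle}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{section}{part}

\newcommand{\R}{\mathbb{R}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Sharp Extension Theorems for Unconditional Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The finiteness principles for selection \cite{fil,fs} produce a map
$F:X\to\R^D$ with $F(x)$ in a prescribed convex set $K(x)$, at the cost of a
constant that depends on $D$. In this paper we study that cost in the most
basic case, the extension problem. There, $K(x)$ is a single point $f(x)$ for
$x$ in a subset $E$, and $K(x)=\R^D$ elsewhere. We determine the worst-case
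cost, up to logarithms, for every modulus of continuity, when $X$ is an
arbitrary metric space and the norm on $\R^D$ is unconditional.

We begin with notation. A \underline{modulus} is a concave nondecreasing
function $\omega:[0,\infty)\to[0,\infty)$ that vanishes only at $0$. A map $f$
from a metric space into $(\R^D,\|\cdot\|)$ \underline{has modulus $\omega$} if
$\|f(x)-f(y)\|\le\omega(d(x,y))$ for all $x,y$. The norm is
\underline{unconditional} if $\|z\|$ depends only on $|z_1|,\dots,|z_D|$. Thus
the spaces with unconditional norms are the $D$-dimensional Banach lattices. We
set
\[
J=\lceil\log_2D\rceil,\qquad \Lambda=J+1 .
\]
The letter $C$ denotes absolute constants, which may change from line to line.
The set $E$ is always nonempty.

The classical bound comes from McShane's theorem \cite{mcshane} and the
Kadec--Snobar theorem on projections \cite{ks}.

\begin{theorem}\label{classical}
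Let $X$ be a metric space, let $E\subset X$, and let $\|\cdot\|$ be any norm on
$\R^D$. If $f:E\to\R^D$ has modulus $\omega$, then $f$ extends to a map
$F:X\to\R^D$ with modulus $\sqrt D\,\omega(t)$.
\end{theorem}

For Lipschitz maps the factor $\sqrt D$ has the right order, already for the
Euclidean norm. For H\"older maps, better bounds are known when the target has
good cotype. G.~Minty \cite{minty} showed that $\alpha$-H\"older maps into
Hilbert space extend without loss if $\alpha\le1/2$. The work of K.~Ball
\cite{ball} and A.~Naor \cite{naor01} gives dimension-free results for $L_q$
targets in suitable ranges of exponents. The growth with $D$ outside such
ranges is the subject of questions of N.~Kalton \cite{kalton}, and of A.~Naor
and Y.~Rabani \cite{nr}.

Our main result needs no assumption on cotype. It says that the factor $\sqrt D$
in Theorem \ref{classical} can be moved inside the modulus.

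\begin{theorem}\label{main}
Let $X$ be a metric space, let $E\subset X$, and let $\|\cdot\|$ be an
unconditional norm on $\R^D$.
\begin{description}
\item[(A) GENERAL MODULI] If $f:E\to\R^D$ has modulus $\omega$, then $f$
extends to a map $F:X\to\R^D$ such that
\[
\|F(x)-F(y)\|\le C\Lambda\,\omega\big(\sqrt{D\Lambda}\;d(x,y)\big)
\quad\text{for all }x,y\in X.
\]
\item[(B) H\"OLDER MAPS] In particular, if $0<\alpha\le1$ and $f$ is
$\alpha$-H\"older with constant $1$, then $f$ has an $\alpha$-H\"older
extension with constant $CD^{\alpha/2}\Lambda^{1+\alpha/2}$.
\end{description}
\end{theorem}

Apart from the powers of $\Lambda$, this cannot be improved for any modulus.

\begin{theorem}\label{sharp}
Given $D$ and $\omega$, there are an unconditional norm on $\R^D$, a finite
metric space $X$, a set $E\subset X$ and a map $f:E\to\R^D$ with modulus
$\omega$, with the following property. Every extension $F:X\to\R^D$ of $f$
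satisfies
\[
\|F(x)-F(y)\|\ge\tfrac13\,\omega\big(\sqrt D\;d(x,y)\big)
\]
for some $x\ne y$.
\end{theorem}

The same circle of ideas applies to Lipschitz maps on subsets of Hilbert space.
By Kirszbraun's theorem \cite{kirsz}, these extend without loss when the target
is Euclidean. W.~Johnson and J.~Lindenstrauss \cite{jl} showed that for other
norms on $\R^D$ the loss may be of order $D^{1/4}$, while Theorem
\ref{classical} gives the upper bound $D^{1/2}$. We show that $1/4$ is the right
exponent for the unconditional norms that are \underline{$2$-convex}, meaning
that
\[
\big\|\big((z_i^2+\tilde z_i^2)^{1/2}\big)_{i\le D}\big\|^2
\le\|z\|^2+\|\tilde z\|^2\quad\text{for all }z,\tilde z\in\R^D.
\]
This class contains the norms $\ell_p$ with $2\le p\le\infty$. It is closed
under taking maxima and under forming $\ell_p$-sums with $p\ge 2$. See \cite{lt}
for background.

\begin{theorem}\label{hilbert}
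\begin{description}
\item[]
\item[(A) UPPER BOUND] Let $E$ be a subset of a Hilbert space $H$, and let
$\|\cdot\|$ be a $2$-convex unconditional norm on $\R^D$. Every $1$-Lipschitz
map $f:E\to\R^D$ extends to $H$ with Lipschitz constant at most
$\sqrt2\,\Lambda D^{1/4}$.
\item[(B) LOWER BOUND] For a suitable such norm and suitable $E$ and $f$, every
extension has Lipschitz constant at least $D^{1/4}/3$.
\end{description}
\end{theorem}

Part (B) is a version of the example in \cite{jl}, included for completeness.

For norms that are not unconditional, our method gives the following.

\begin{theorem}\label{general}
Let $X$ be a metric space, let $E\subset X$, and let $\|\cdot\|$ be any norm on
$\R^D$.
\begin{description}
\item[(A) FEW FACETS] Suppose there are $N$ linear functionals
$\psi_1,\dots,\psi_N$ of norm at most $1$ such that
$\|z\|\le2\max_\nu\psi_\nu(z)$ for all $z$. Then every $f:E\to\R^D$ with
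modulus $\omega$ extends to $X$ with modulus $C\omega(\sqrt{D\log N}\;t)$.
\item[(B) ALL NORMS] Let $0<\alpha\le1$. Every $\alpha$-H\"older map
$f:E\to\R^D$ with constant $1$ has an $\alpha$-H\"older extension to $X$ with
constant $CD^{\alpha-\alpha^2/2}$.
\end{description}
\end{theorem}

Note that $\alpha-\alpha^2/2<1/2$ whenever $\alpha<1$.

These results fall short of a complete answer in several respects. We do not
know whether Theorem \ref{main} holds for all norms, or whether Theorem
\ref{hilbert}(A) holds without $2$-convexity. We have not determined the correct
powers of $\Lambda$. We treat extension only, and not selection from general
convex sets.

Let us describe the proof of Theorem \ref{main}. By duality, it is enough to
satisfy the required inequalities on average, with respect to a given
distribution of pairs of points and linear functionals. We split each functional
into $\Lambda$ ``layers'', the $j^{\rm th}$ of which typically involves at most
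$2^j$ coordinates. We then run one random walk, and replace each coordinate of
the data by an averaged median. Seen by the $j^{\rm th}$ layer, this moves the
data by about $\omega(2^{j/2})$, and the result has Lipschitz constant about
$(D/2^j)^{1/2}\omega(2^{j/2})$. Both bounds vary widely with $j$. For every $j$,
however, they combine to give the same modulus $\omega(\sqrt D\,t)$. This
balance is the main point of the paper.

Several of our tools are borrowed. The passage from extension problems to
reversible Markov chains is due to Ball \cite{ball}; see also \cite{mn}. Lemma
\ref{davies} is the exponential perturbation estimate of E.~B.~Davies
\cite{davies}. The device of smoothing indicator functions and then applying a
nonlinear cutoff comes from recent work on $L_1$: see Q.~Cheng, Y.~Wang and
B.~Xiang \cite{cwx}, and the solutions of Ball's extension problem in
\cite{naor26,openai}. The gluing of scales in Section \ref{tidy} follows
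\cite{naor01,ln,naor26}. The examples in Section \ref{examples} are hypercubes
with pendant edges, in the tradition of \cite{lind,jl,jls,nr}.

This paper belongs to the literature on extension and selection that begins with
H.~Whitney \cite{whitney}, and that includes the finiteness principles of
Y.~Brudnyi and P.~Shvartsman \cite{bs} and C.~Fefferman \cite{f05}. We refer to
\cite{bl} for the Banach space background.

\part{Layers and Random Walks}

\section{Notation and Preliminaries}\label{prelim}

We use the following consequences of concavity without further comment. If
$\omega$ is a modulus, then $\omega$ is subadditive,
$\omega(\lambda t)\le\lambda\omega(t)$ for $\lambda\ge1$, and
$\omega(\lambda t)\ge\lambda\omega(t)$ for $0\le\lambda\le1$.

We write $e_1,\dots,e_D$ for the standard basis of $\R^D$, and $B^*$ for the set
of linear functionals of norm at most $1$. We identify a functional $\varphi$
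with the vector $(\varphi(e_i))_{i\le D}$. On a normed space of dimension $k$
there are at most $5^k$ functionals $\psi$ of norm at most $1$ such that
$\|z\|\le2\max_\psi\psi(z)$; one takes a $\frac12$-net of the dual ball.

Suppose the norm is unconditional. If $|z_i|\le|\tilde z_i|$ for all $i$, then
$\|z\|\le\|\tilde z\|$, and the same holds for the dual norm. For $k\ge1$ we
define an unconditional norm
\[
N_k(z)=\max\{\|\one_Az\|:A\subset\{1,\dots,D\},\ \#(A)\le k\},
\]
where $\one_Az$ agrees with $z$ on $A$ and vanishes elsewhere. Thus
$N_k=\|\cdot\|$ for $k\ge D$. Taking a net for each $A$ of size $\min(k,D)$, we
obtain a set $\Psi_k\subset B^*$ with
\begin{equation}\label{net}
\#(\Psi_k)\le(5D)^k\quad\text{and}\quad N_k(z)\le2\max_{\psi\in\Psi_k}\psi(z).
\end{equation}

We need a standard form of duality.

\begin{minimax}
Let $T_\tau$ be convex functions on a finite-dimensional affine space, indexed
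by the points $\tau$ of a compact metric space. Assume that $T_\tau(F)$ and its
gradient in $F$ are jointly continuous, and that $\max_\tau T_\tau(F)\to\infty$
as $F\to\infty$. Suppose that for each finitely supported probability $(p_\tau)$
there is an $F$ with $\sum_\tau p_\tau T_\tau(F)\le M$. Then there is an $F$
with $\max_\tau T_\tau(F)\le M$.
\end{minimax}

To see this, let $F_0$ minimize $\max_\tau T_\tau$, and consider the indices
$\tau$ that attain the maximum at $F_0$. The convex hull of their gradients
contains $0$, since otherwise we could decrease the maximum. Hence some finite
average of these $T_\tau$ is minimized at $F_0$, where it equals
$\max_\tau T_\tau(F_0)$.

Finally, we make a remark on compactness.
\begin{equation}\label{compact}
\text{In each of our extension theorems, we may assume that $X$ is finite.}
\end{equation}
Indeed, fix $x_0\in E$, and suppose that $f|_{E\cap X'}$ extends to $X'$ with
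modulus $\Omega$, for every finite $X'\subset X$ containing $x_0$. The value of
such an extension at $x$ lies in the compact ball with center $f(x_0)$ and
radius $\Omega(d(x,x_0))$. By Tychonoff's theorem, these extensions have a
pointwise cluster point. It extends $f$ and has modulus $\Omega$.

\section{Layers}

We split a random functional according to how unusual its coordinates are.

\begin{lemma}[Layer Lemma]\label{layers}
Let $\|\cdot\|$ be unconditional. Let $p_\tau>0$ be finitely many weights with
sum $1$, and let $\varphi^\tau\in B^*$ have nonnegative coordinates. Then there
are numbers $b_{ij}\ge0$ and vectors $\varphi^{\tau j}\in[0,\infty)^D$
$(1\le i\le D$, $0\le j\le J)$ such that
\begin{gather}
\varphi^\tau=\sum_{j=0}^J\varphi^{\tau j},\qquad\varphi^{\tau j}_i\le b_{ij};
\label{L1}\\
\sum_{\tau:\ \varphi^{\tau j}_i>0}p_\tau\le\frac{2^j}D;\label{L2}\\
\sum_\tau p_\tau\varphi^{\tau j}_i\ge\frac{2^{j-1}}D\,b_{ij}\ \text{ for }j\ge1,
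\qquad b_{i0}\le\|e_i\|.\label{L3}
\end{gather}
\end{lemma}

\begin{proof}
For $v\ge0$, let $G_i(v)$ be the sum of the $p_\tau$ for which
$\varphi^\tau_i>v$. Define
\[
I_{i0}=\{v\ge0:0<DG_i(v)\le1\},\qquad
I_{ij}=\{v\ge0:2^{j-1}<DG_i(v)\le2^j\}\quad(1\le j\le J).
\]
For fixed $i$, these intervals partition $[0,\max_\tau\varphi^\tau_i)$. Let
$b_{ij}$ be the length of $I_{ij}$, and let $\varphi^{\tau j}_i$ be the length
of $I_{ij}\cap[0,\varphi^\tau_i)$. Then \eqref{L1} is clear.

Fix $i$ and $j$. For each $\tau$ with $\varphi^{\tau j}_i>0$, pick a point of
$I_{ij}$ smaller than $\varphi_i^\tau$. Let $v$ be the least of these points.
The sum in \eqref{L2} is at most $G_i(v)\le2^j/D$.

The sum in \eqref{L3} equals $\int_{I_{ij}}G_i(v)\,dv$, which gives the first
inequality there. The second holds because $\varphi^\tau_i\le\|e_i\|$.
\end{proof}

We record some consequences. Let $s_{\tau j}$ be the number of nonzero
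coordinates of $\varphi^{\tau j}$, and let $m_{\tau j}=1+2^{-j}s_{\tau j}$.
Summing \eqref{L2} over $i$, we get
\begin{equation}\label{L4}
\sum_\tau p_\tau s_{\tau j}\le2^j,\qquad1\le\sum_\tau p_\tau m_{\tau j}\le2 .
\end{equation}
Each $\varphi^{\tau j}$ belongs to $B^*$, and its support is a union of at most
$m_{\tau j}$ sets of size at most $2^j$. Hence
\begin{equation}\label{L5}
\sum_i\varphi^{\tau j}_i|z_i|\le m_{\tau j}\,N_{2^j}(z).
\end{equation}
Averaging \eqref{L5} over $\tau$, and using \eqref{L3} and \eqref{L4}, we find
that
\begin{equation}\label{L6}
\sum_ib_{ij}|z_i|\le4\cdot2^{-j}D\,N_{2^j}(z).
\end{equation}
For $j=0$, estimate \eqref{L6} comes directly from $b_{i0}\le\|e_i\|$.

\section{The Random Walk}\label{walk}

In this section the norm is arbitrary. We are given the following data.
\begin{itemize}
\item A finite metric space $X$, a modulus $\omega$, and a map $g:X\to\R^D$ such
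that
\begin{equation}\label{coarse}
\|g(x)-g(y)\|\le\omega(d(x,y)+1)\quad\text{for all }x,y\in X.
\end{equation}
\item Finitely many indices $\tau$. Each carries a weight $q_\tau>0$ and points
$x_\tau,y_\tau\in X$ with $t_\tau:=d(x_\tau,y_\tau)\le1$. We allow
$x_\tau=y_\tau$. We assume that $\sum_\tau q_\tau\le2$.
\item An integer $n\ge1$.
\end{itemize}

Whenever $t_\tau>0$, we join $x_\tau$ to $y_\tau$ by a new path $\gamma_\tau$
made of $n$ edges of length $t_\tau/n$. Its $n-1$ interior vertices are new
points. We extend $d$ to the new points as the shortest-path metric; this does
not change distances in $X$. Let $V$ consist of all the $x_\tau$, $y_\tau$ and
all the new points. At a new point, we give $g$ its value at the nearer end of
the path, breaking ties arbitrarily. Then
\begin{equation}\label{coarse2}
\|g(v)-g(w)\|\le\omega(d(v,w)+2)\quad\text{for all }v,w\in V.
\end{equation}

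Write $\delta_v$ for the unit mass at $v$. We define probability measures
$\pi_\tau$ on $V$ by setting $\pi_\tau=\delta_{x_\tau}$ if $t_\tau=0$, and
\begin{equation}\label{pitau}
\pi_\tau=\frac14(\delta_{x_\tau}+\delta_{y_\tau})
+\frac1{4n}\sum_{e=vw\in\gamma_\tau}(\delta_v+\delta_w)
\quad\text{if }t_\tau>0.
\end{equation}
Let $\pi=\sum_\tau q_\tau\pi_\tau$. This measure has full support in $V$, and
total mass at most $2$. An edge $e\in\gamma_\tau$ has length
$\epsilon_e=t_\tau/n\le1/n$, and we give it the conductance
$c_e=nq_\tau/t_\tau^2$. Since $c_e\epsilon_e^2=q_\tau/n$, we have
\begin{equation}\label{speed}
\sum_{e\ni v}c_e\epsilon_e^2\le4\pi(v)\quad\text{for all }v\in V.
\end{equation}

For $u:V\to\R$, define
\[
\En(u)=\sum_{e=vw}c_e(u(v)-u(w))^2,\qquad
Lu(v)=\frac1{\pi(v)}\sum_{e=vw}c_e(u(w)-u(v)),
\]
where the second sum runs over the edges at $v$. The operator $L$ is
self-adjoint on $L^2(\pi)$, and $\En(u)=-\langle u,Lu\rangle$. For $\sigma>0$,
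the operator $P_\sigma=e^{\sigma L}$ is given by a stochastic matrix
$P_\sigma(v,w)$, and $\pi(v)P_\sigma(v,w)$ is symmetric in $v,w$.

We have $\lambda e^{-2\sigma\lambda}\le(1-e^{-\sigma\lambda})/\sigma$ for
$\lambda\ge0$. So the spectral theorem gives
\begin{equation}\label{energy}
\En(P_\sigma u)\le\frac1\sigma\langle u,u-P_\sigma u\rangle
=\frac1{2\sigma}\sum_{v,w}\pi(v)P_\sigma(v,w)\,(u(w)-u(v))^2 .
\end{equation}

\begin{lemma}\label{davies}
Let $u:V\to\R$ be $1$-Lipschitz, and let $|\lambda|\le n$. Then
\[
\sum_{v,w}\pi(v)P_\sigma(v,w)\,e^{\lambda(u(w)-u(v))}\le2e^{4\sigma\lambda^2}.
\]
\end{lemma}

\begin{proof}
Let $L_\lambda h=e^{-\lambda u}L(e^{\lambda u}h)$. Recall that
$\cosh a-1\le a^2$ for $|a|\le1$. For $h:V\to\R$, we have
\begin{align*}
\langle h,L_\lambda h\rangle
&=\sum_{e=vw}c_e\Big[2\cosh\big(\lambda(u(v)-u(w))\big)h(v)h(w)
-h(v)^2-h(w)^2\Big]\\
&\le\lambda^2\sum_{e=vw}c_e\epsilon_e^2\big(h(v)^2+h(w)^2\big)
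\le4\lambda^2\langle h,h\rangle,
\end{align*}
by \eqref{speed}. Hence $e^{\sigma L_\lambda}$ has norm at most
$e^{4\sigma\lambda^2}$ on $L^2(\pi)$. The sum in the lemma equals
$\langle1,e^{\sigma L_\lambda}1\rangle$, and $\langle1,1\rangle\le2$.
\end{proof}

\begin{lemma}\label{approx}
Let $\psi\in B^*$ and $s\ge1$. Then there is a $1$-Lipschitz function
$u:V\to\R$ such that
\[
0\le\psi(g(v))-\frac{\omega(s)}s\,u(v)\le3\omega(s)\quad\text{for all }v\in V.
\]
\end{lemma}

\begin{proof}
By \eqref{coarse2}, we have
$|\psi(g(v))-\psi(g(w))|\le\omega(s)(3+d(v,w)/s)$. So we may take
$u(v)=\min_w\big[\frac s{\omega(s)}\psi(g(w))+d(v,w)\big]$.
\end{proof}

The walk may travel very far in $V$. The next lemma says that a small family of
functionals cannot detect this.

\begin{lemma}[Displacement Lemma]\label{displacement}
Let $1\le s\le r$, $\sigma=s^2/r^2$ and $n\ge r^2$. Let $\nu$ be a measure on
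$V$ with total mass in $[1,2]$, such that $\nu\le A\pi$. Let $\Psi\subset B^*$
satisfy $2A\cdot\#(\Psi)\le e^{r^2}$, and let $|\cdot|_\Psi$ be a norm with
$|z|_\Psi\le2\max_{\psi\in\Psi}\psi(z)$. Then
\[
\sum_{v,w}\nu(v)P_\sigma(v,w)\,|g(w)-g(v)|_\Psi\le32\,\omega(s).
\]
\end{lemma}

\begin{proof}
For each $\psi\in\Psi$, take $u_\psi$ from Lemma \ref{approx}, and let
$Y(v,w)=\max_\psi(u_\psi(w)-u_\psi(v))$. Then
\begin{equation}\label{disp1}
|g(w)-g(v)|_\Psi\le6\omega(s)+2\,\frac{\omega(s)}s\,Y(v,w).
\end{equation}
Let $\mathbb E$ denote expectation for the probability measure proportional to
$\nu(v)P_\sigma(v,w)$. This measure is at most $A\pi(v)P_\sigma(v,w)$. We apply
Lemma \ref{davies} with $\lambda=r^2/s\le n$, so that $\sigma\lambda^2=r^2$. By
Jensen's inequality,
\[
e^{\lambda\mathbb EY}\le\mathbb Ee^{\lambda Y}
\le A\cdot\#(\Psi)\cdot2e^{4r^2}\le e^{5r^2}.
\]
Thus $\mathbb EY\le5s$, and \eqref{disp1} gives
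$\mathbb E|g(w)-g(v)|_\Psi\le16\omega(s)$. Since $\nu$ has mass at most $2$, the
lemma follows.
\end{proof}

\part{The Main Lemma}

\section{Statement of the Main Lemma}

The Main Lemma treats a single scale. Set
\[
R=\sqrt{6D\Lambda}.
\]

\begin{mainlemma}
Let $\|\cdot\|$ be an unconditional norm on $\R^D$. Let $X$ be a finite metric
space, let $\omega$ be a modulus, and let $g:X\to\R^D$ satisfy \eqref{coarse}.
Then there exists $F:X\to\R^D$ with the following properties.
\begin{itemize}
\item[\rm(C1)] $\|F(x)-g(x)\|\le C\Lambda\,\omega(R)$ for all $x\in X$.
\item[\rm(C2)] $\|F(x)-F(y)\|\le C\Lambda\,\omega(R\,d(x,y))$ whenever
$d(x,y)\le1$.
\end{itemize}
\end{mainlemma}

The proof occupies the next four sections.

\section{Setup}\label{setup}

We consider two kinds of \underline{tests} $\tau$. Each involves a functional
$\phi_\tau\in B^*$.
\begin{itemize}
\item A \underline{point test} has $x_\tau=y_\tau\in X$, and
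$T_\tau(F)=\phi_\tau\big(F(x_\tau)-g(x_\tau)\big)/\omega(R)$.
\item A \underline{pair test} has $0<t_\tau=d(x_\tau,y_\tau)\le1$, and
$T_\tau(F)=\phi_\tau\big(F(x_\tau)-F(y_\tau)\big)/\omega(Rt_\tau)$.
\end{itemize}
Conditions (C1) and (C2) say that $T_\tau(F)\le C\Lambda$ for all tests. By the
Minimax Principle, we may fix finitely many tests, with weights $p_\tau>0$
summing to $1$. It is then enough to find $F$ such that
\begin{equation}\label{goal}
\sum_\tau p_\tau T_\tau(F)\le C\Lambda .
\end{equation}

Let $\varphi^\tau_i=|\phi_\tau(e_i)|$. Then $\varphi^\tau\in B^*$. We apply the
Layer Lemma, and obtain $\varphi^{\tau j}$, $b_{ij}$ and $m_{\tau j}$. Define
\[
q_\tau=\frac{p_\tau}\Lambda\sum_{j=0}^Jm_{\tau j}.
\]
Then $q_\tau\ge p_\tau$, and $\sum_\tau q_\tau\le2$ by \eqref{L4}. We form the
random walk of Section \ref{walk} with these weights and with $n=6D\Lambda$. We
write $P$ for $P_1$.

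For $0\le j\le J$, define
\[
\nu_j=\sum_\tau p_\tau m_{\tau j}\pi_\tau,\qquad r_j=\sqrt{3\cdot2^j\Lambda}.
\]
By \eqref{L4}, each $\nu_j$ has mass in $[1,2]$. Also,
$\pi=\Lambda^{-1}\sum_j\nu_j$, so that $\nu_j\le\Lambda\pi$. Since $2^J\le2D$,
we have $1\le r_j\le R$ and $r_j^2\le n$.

\section{Averaged Medians}

For $v\in V$, let $W(v)\in[0,\infty)^D$ be the vector with coordinates
\[
W_i(v)=\sum_wP(v,w)\,|g_i(w)-g_i(v)| .
\]

\begin{lemma}\label{Wlemma}
For $0\le j\le J$, we have
\[
\sum_v\nu_j(v)N_{2^j}(W(v))\le32\,\omega(r_j)\quad\text{and}\quad
\sum_v\pi(v)N_{2^j}(W(v))\le32\,\omega(r_j).
\]
\end{lemma}

\begin{proof}
Let $k=2^j$. Since $N_k$ is an unconditional norm,
$N_k(W(v))\le\sum_wP(v,w)N_k(g(w)-g(v))$. We apply the Displacement Lemma with
$s=r=r_j$, with $A=\Lambda$, with $\nu=\nu_j$ or $\nu=\pi$, and with the set
$\Psi_k$ from \eqref{net}. Its hypothesis holds because $2\Lambda\le e^\Lambda$
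and $5D\le e^{2\Lambda}$, so that $2\Lambda(5D)^k\le e^{3k\Lambda}$.
\end{proof}

We now define $F$. For $a\in\R$ and $v\in V$, let
\[
U_{i,a}(v)=\sum_{w:\ g_i(w)>a}P(v,w).
\]
Thus $U_{i,a}$ is obtained by applying $P$ to the indicator of $\{g_i>a\}$. Let
$\chi:[0,1]\to[0,1]$ be $0$ on $[0,\frac13]$, $1$ on $[\frac23,1]$, and affine
in between. We set
\[
F_i(v)=\int_\R\big[\chi(U_{i,a}(v))-\one_{\{a<0\}}\big]\,da\qquad(v\in V).
\]
In other words, $F_i(v)$ is the average of the middle third of the quantiles of
$g_i$ under $P(v,\cdot)$. Points of $X$ outside $V$ occur in no test, and there
we set $F=g$.

For an edge $e=vw$, let
\[
H_i(e)=\int_\R\big(U_{i,a}(v)-U_{i,a}(w)\big)^2\,da .
\]

\begin{lemma}[Median Lemma]\label{median}
For each $i$, each $v\in V$ and each edge $e=vw$, we have
\begin{gather}
|F_i(v)-g_i(v)|\le3W_i(v),\label{M1}\\
|F_i(v)-F_i(w)|\le6\big(W_i(v)+W_i(w)\big)^{1/2}H_i(e)^{1/2}+9H_i(e).\label{M2}
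\end{gather}
Moreover,
\begin{equation}\label{M3}
\sum_ec_eH_i(e)\le\frac12\sum_v\pi(v)W_i(v).
\end{equation}
\end{lemma}

\begin{proof}
For fixed $v$ and $a$, the difference
$\one_{\{g_i(w)>a\}}-\one_{\{g_i(v)>a\}}$ does not change sign as $w$ varies.
Therefore
\begin{equation}\label{M4}
\int_\R\big|U_{i,a}(v)-\one_{\{g_i(v)>a\}}\big|\,da=W_i(v).
\end{equation}
Also, $g_i(v)=\int[\one_{\{g_i(v)>a\}}-\one_{\{a<0\}}]\,da$. The function $\chi$
is $3$-Lipschitz and fixes $0$ and $1$. So \eqref{M4} implies \eqref{M1}.

Let $B(v)=\{a:\frac13<U_{i,a}(v)<\frac23\}$. By \eqref{M4}, this set has measure
at most $3W_i(v)$. Write $\Delta(a)=|U_{i,a}(v)-U_{i,a}(w)|$. On
$B(v)\cup B(w)$, we use the bound
\[
|\chi(U_{i,a}(v))-\chi(U_{i,a}(w))|\le3\Delta(a)
\]
and the Cauchy--Schwarz inequality. This gives the first term in \eqref{M2}.
Outside $B(v)\cup B(w)$, both values of $\chi$ belong to $\{0,1\}$. If they
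differ, then $\Delta(a)\ge\frac13$, so they differ by at most $9\Delta(a)^2$.
This gives the second term.

Finally, we apply \eqref{energy} with $\sigma=1$ to the indicator of
$\{g_i>a\}$, and integrate over $a$. Since
$\int(\one_{\{g_i(w)>a\}}-\one_{\{g_i(v)>a\}})^2\,da=|g_i(w)-g_i(v)|$, we obtain
\eqref{M3}.
\end{proof}

\section{Two Estimates for a Layer}

Fix $j$. In this section, all sums over $\tau$ run over the pair tests. We set
\[
S_{\tau j}=\sum_i\varphi^{\tau j}_i\,|F_i(x_\tau)-F_i(y_\tau)| .
\]

\begin{lemma}[``Long Pairs'']\label{long}
We have $\sum_\tau p_\tau S_{\tau j}\le C\omega(r_j)$.
\end{lemma}

\begin{proof}
By \eqref{coarse}, \eqref{M1} and \eqref{L5},
\[
S_{\tau j}\le\omega(2)
+3m_{\tau j}\big[N_{2^j}(W(x_\tau))+N_{2^j}(W(y_\tau))\big].
\]
By \eqref{pitau}, $\delta_{x_\tau}+\delta_{y_\tau}\le4\pi_\tau$. Hence
\[
\sum_\tau p_\tau S_{\tau j}\le\omega(2)+12\sum_v\nu_j(v)N_{2^j}(W(v)).
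\]
Lemma \ref{Wlemma} completes the proof.
\end{proof}

\begin{lemma}[``Short Pairs'']\label{short}
We have $\sum_\tau p_\tau S_{\tau j}/t_\tau\le C\,(R/r_j)\,\omega(r_j)$.
\end{lemma}

\begin{proof}
Note that $(R/r_j)^2=2\cdot2^{-j}D$. We sum \eqref{M2} along each path
$\gamma_\tau$ and apply the Cauchy--Schwarz inequality. Since $t_\tau\le1$, we
obtain
\begin{equation}\label{S1}
\sum_\tau\frac{p_\tau}{t_\tau}S_{\tau j}
\le6\,\Sigma_1^{1/2}\,\Sigma_2^{1/2}+\frac9n\,\Sigma_2,
\end{equation}
where
\begin{align*}
\Sigma_1&=\sum_\tau\frac{p_\tau}n\sum_{e=vw\in\gamma_\tau}
\sum_i\varphi^{\tau j}_i\big(W_i(v)+W_i(w)\big),\\
\Sigma_2&=\sum_\tau\frac{np_\tau}{t_\tau^2}\sum_{e\in\gamma_\tau}
\sum_i\varphi^{\tau j}_iH_i(e).
\end{align*}
By \eqref{L5}, \eqref{pitau} and Lemma \ref{Wlemma},
\[
\Sigma_1\le4\sum_v\nu_j(v)N_{2^j}(W(v))\le128\,\omega(r_j).
\]
To estimate $\Sigma_2$, we use $np_\tau/t_\tau^2\le c_e$ and
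$\varphi^{\tau j}_i\le b_{ij}$. Then \eqref{M3}, \eqref{L6} and Lemma
\ref{Wlemma} give
\[
\Sigma_2\le\sum_ib_{ij}\sum_ec_eH_i(e)
\le\frac12\sum_v\pi(v)\sum_ib_{ij}W_i(v)
\le64\cdot2^{-j}D\,\omega(r_j).
\]
We substitute these bounds into \eqref{S1}. Since $n\ge D$ and $R/r_j\ge1$, the
lemma follows.
\end{proof}

\section{Completing the Proof}

We verify \eqref{goal}. Fix $j$, and let $\tau$ be a pair test. If
$t_\tau>r_j/R$, then $\omega(Rt_\tau)\ge\omega(r_j)$. If $t_\tau\le r_j/R$, then
$\omega(Rt_\tau)\ge t_\tau(R/r_j)\,\omega(r_j)$. We use Lemma \ref{long} for
tests of the first kind, and Lemma \ref{short} for tests of the second kind.
This gives
\[
\sum_{\text{pair tests}}\frac{p_\tau S_{\tau j}}{\omega(Rt_\tau)}\le C .
\]
By \eqref{L1}, $T_\tau(F)\le\sum_jS_{\tau j}/\omega(Rt_\tau)$. So the pair tests
contribute at most $C\Lambda$ to \eqref{goal}.

For the point tests, recall that $N_{2^J}=\|\cdot\|$. By \eqref{M1} and Lemma
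\ref{Wlemma},
\[
\sum_{\text{point tests}}p_\tau\|F(x_\tau)-g(x_\tau)\|
\le3\sum_v\pi(v)\|W(v)\|\le96\,\omega(r_J)\le96\,\omega(R).
\]
So the point tests contribute at most $96$. This proves \eqref{goal}, and with
it the Main Lemma. \qed

\section{Tidying Up}\label{tidy}

In this section we pass from one scale to all scales. The norm is arbitrary.

\begin{lemma}[Gluing Lemma]\label{glue}
Let $\omega\le\Omega$ be moduli with the following property. Whenever $X'$ is a
finite metric space, $\delta>0$, and $g:X'\to\R^D$ satisfies
$\|g(x)-g(y)\|\le\omega(d(x,y)+\delta)$, there is a map $F':X'\to\R^D$ such that
\[
\|F'(x)-g(x)\|\le\Omega(\delta)\ \text{ for all }x,\qquad
\|F'(x)-F'(y)\|\le\Omega(d(x,y))\ \text{ for }d(x,y)\le\delta .
\]
Then every map with modulus $\omega$, from a subset $E$ of a metric space $X$
into $\R^D$, extends to $X$ with modulus $145\,\Omega$.
\end{lemma}

\begin{proof}
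By \eqref{compact}, we may assume that $X$ is finite. Let $f$ be the given map.
Let $\rho(x)=d(x,E)$, and let $g(x)$ be the value of $f$ at a point of $E$
nearest to $x$. Then
\[
\|g(x)-g(y)\|\le\omega\big(d(x,y)+\rho(x)+\rho(y)\big).
\]
For each integer $l$, we apply the hypothesis to
$X_l=\{x:\rho(x)\le2^{l+2}\}$, with $\delta=2^{l+3}$. Call the resulting map
$F^l$. For $x\notin E$, let
\[
\theta_l(x)=\max\big(0,\,1-|\log_2\rho(x)-l|\big).
\]
Then $\sum_l\theta_l(x)=1$, and $\theta_l(x)>0$ only if
$\rho(x)/2<2^l<2\rho(x)$. We define $F=f$ on $E$, and $F=\sum_l\theta_lF^l$ on
$X\setminus E$. For all $x\in X$,
\begin{equation}\label{G1}
\|F(x)-g(x)\|\le\Omega(16\rho(x)).
\end{equation}

Let $x,y\in X$ with $\rho(y)\le\rho(x)$, and write $t=d(x,y)$.

\underline{Case 1: $\rho(x)\le2t$.} By \eqref{G1},
$\|F(x)-F(y)\|\le2\Omega(32t)+\omega(5t)\le69\,\Omega(t)$.

\underline{Case 2: $\rho(x)>2t$.} Then $\rho(y)>\rho(x)/2$. If $\theta_l(x)$ or
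$\theta_l(y)$ is nonzero, then $\rho(x)/4<2^l<2\rho(x)$. There are at most three
such $l$. For each of them, $x,y\in X_l$ and $t\le2^{l+3}\le16\rho(x)$.
Moreover,
\[
|\theta_l(x)-\theta_l(y)|\le\log_2\frac{\rho(x)}{\rho(y)}\le\frac{3t}{\rho(x)} .
\]
Summing over these $l$, we have
\[
F(x)-F(y)=\sum_l\theta_l(x)\big(F^l(x)-F^l(y)\big)
+\sum_l\big(\theta_l(x)-\theta_l(y)\big)\big(F^l(y)-g(y)\big).
\]
Hence
$\|F(x)-F(y)\|\le\Omega(t)+\frac{9t}{\rho(x)}\,\Omega(16\rho(x))
\le145\,\Omega(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given $\delta>0$, we apply the Main Lemma to the metric $d/\delta$ and the
modulus $t\mapsto\omega(\delta t)$. This verifies the hypothesis of the Gluing
Lemma, with $\Omega(t)=C\Lambda\,\omega(Rt)$. Since
$\omega(Rt)\le\sqrt6\,\omega(\sqrt{D\Lambda}\,t)$, part (A) follows. Part (B) is
the case $\omega(t)=t^\alpha$.
\end{proof}

\part{Applications and Examples}

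\section{Arbitrary Norms}

For an arbitrary norm we have neither layers nor medians. We use the mean
instead.

\begin{lemma}\label{mean}
Let $\Psi\subset B^*$ satisfy $\|z\|\le2\max_{\psi\in\Psi}\psi(z)$. Let
$1\le s\le r$, with $2\#(\Psi)\le e^{r^2}$. Let $\omega,\Omega$ be moduli, and
suppose that for some $t_0\in(0,1]$,
\begin{equation}\label{A1}
\Omega(t_0)\ge\omega(s)\quad\text{and}\quad
\Omega(t_0)\ge t_0\sqrt D\,\frac rs\,\omega(1).
\end{equation}
Let $X$ be finite, and let $g:X\to\R^D$ satisfy \eqref{coarse}. Then there
exists $F:X\to\R^D$ such that $\|F(x)-g(x)\|\le C\Omega(1)$ for all $x$, and
$\|F(x)-F(y)\|\le C\Omega(d(x,y))$ whenever $d(x,y)\le1$.
\end{lemma}

\begin{proof}
We define tests as in Section \ref{setup}, with $\Omega(t)$ in place of
$\omega(Rt)$. We fix finitely many tests with weights $p_\tau$, and we must find
$F$ with $\sum_\tau p_\tau T_\tau(F)\le C$.

Form the random walk with $q_\tau=p_\tau$ and $n\ge r^2$. Let $\sigma=s^2/r^2$.
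Set $F=P_\sigma g$ on $V$, and $F=g$ elsewhere. The Displacement Lemma, with
$\nu=\pi$ and $A=1$, gives
$\sum_v\pi(v)\|F(v)-g(v)\|\le32\omega(s)$. By \eqref{coarse} and \eqref{pitau},
it follows that
\begin{equation}\label{A2}
\sum_{\text{point tests}}p_\tau\|F(x_\tau)-g(x_\tau)\|
+\sum_{\text{pair tests}}p_\tau\|F(x_\tau)-F(y_\tau)\|\le C\omega(s).
\end{equation}

Next, let $\phi\in B^*$. We apply Lemma \ref{approx} with $s=1$, and then Lemma
\ref{davies} with $\lambda=\pm1$. Since $\sigma\le1$, we find that
\[
\sum_{v,w}\pi(v)P_\sigma(v,w)\,\phi\big(g(w)-g(v)\big)^2\le C\omega(1)^2 .
\]
So \eqref{energy} gives $\En(\phi\circ F)\le C\omega(1)^2/\sigma$.

Let $Q(z)=\sum_\tau p_\tau\phi_\tau(z)^2$, and let
$a_\tau=\sup\{\phi_\tau(z)^2:Q(z)\le1\}$. Diagonalizing $Q$, we see that
$\sum_\tau p_\tau a_\tau=\operatorname{rank}Q\le D$. Summing along the paths and
using the Cauchy--Schwarz inequality, we get
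\begin{align}
\sum_{\text{pair tests}}\frac{p_\tau}{t_\tau}
\big|\phi_\tau(F(x_\tau)-F(y_\tau))\big|
&\le\sum_\tau\sum_{e=vw\in\gamma_\tau}\Big(\frac{p_\tau a_\tau}n\Big)^{1/2}
\Big(c_e\,Q(F(v)-F(w))\Big)^{1/2}\notag\\
&\le\sqrt D\,\Big(\sum_\tau p_\tau\,\En(\phi_\tau\circ F)\Big)^{1/2}
\le C\sqrt D\,\frac rs\,\omega(1).\label{A3}
\end{align}

For point tests, and for pair tests with $t_\tau>t_0$, we use \eqref{A2} and the
first inequality in \eqref{A1}. For pair tests with $t_\tau\le t_0$, we have
$\Omega(t_\tau)\ge t_\tau\Omega(t_0)/t_0$, and we use \eqref{A3} and the second
inequality in \eqref{A1}. Thus $\sum_\tau p_\tau T_\tau(F)\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
For (A), note that $N\ge2$. We take
\[
r^2=\log(2N),\qquad s=1,\qquad t_0=\frac1{r\sqrt D},\qquad
\Omega(t)=\omega(r\sqrt D\,t).
\]
For (B), we have $\omega(t)=t^\alpha$. We take a set $\Psi$ of at most $5^D$
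functionals, and
\[
r=s=\sqrt{3D},\qquad t_0=D^{(\alpha-1)/2},\qquad
\Omega(t)=\sqrt3\,D^{\alpha-\alpha^2/2}\,t^\alpha .
\]
Here $\Omega(t_0)=\sqrt3\,D^{\alpha/2}=t_0\sqrt{3D}$.

In both cases \eqref{A1} holds. It continues to hold if we replace $\omega(t)$
and $\Omega(t)$ by $\omega(\delta t)$ and $\Omega(\delta t)$, for any
$\delta>0$. So Lemma \ref{mean}, applied to the metric $d/\delta$, verifies the
hypothesis of the Gluing Lemma with $C\Omega$ in place of $\Omega$.
\end{proof}

\section{Maps on Hilbert Space}

We use the Layer Lemma again, this time with Kirszbraun's theorem in place of
the random walk. We build one extension for each layer, and let each coordinate
choose among them.

\begin{proof}[Proof of Theorem \ref{hilbert}(A)]
By \eqref{compact}, it is enough to extend $f$ to a finite set $X$ with
$E\subset X\subset H$. Since the norm is $2$-convex, the formula
$\|u\|_\circ=\|(|u_i|^{1/2})_{i\le D}\|^2$ defines an unconditional norm. Let
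$\Phi$ be the set of vectors with nonnegative coordinates in its dual unit ball.
Then
\begin{equation}\label{H1}
\|z\|^2=\max_{\varphi\in\Phi}\sum_i\varphi_iz_i^2 .
\end{equation}

A test $\tau$ now consists of distinct points $x_\tau,y_\tau\in X$ and a vector
$\varphi^\tau\in\Phi$. For extensions $F$ of $f$, we set
\[
T_\tau(F)=|x_\tau-y_\tau|^{-2}\sum_i\varphi^\tau_i
\big(F_i(x_\tau)-F_i(y_\tau)\big)^2 .
\]
By the Minimax Principle, we may fix finitely many tests, with weights
$p_\tau>0$ summing to $1$. It is enough to find an extension $F$ such that
\begin{equation}\label{H2}
\sum_\tau p_\tau T_\tau(F)\le2\Lambda^2\sqrt D .
\end{equation}
We apply the Layer Lemma to the $\varphi^\tau$ and the norm $\|\cdot\|_\circ$.
Note that $b_{i0}\le\|e_i\|_\circ=\|e_i\|^2$.

We claim that for each $l=0,\dots,J$ there is an extension $F^l$ of $f$ such
that, for all $x,y\in X$,
\begin{align}
b_{il}\big(F^l_i(x)-F^l_i(y)\big)^2&\le2|x-y|^2\quad\text{for each }i,
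\label{H3}\\
\sum_ib_{il}\big(F^l_i(x)-F^l_i(y)\big)^2&\le2\cdot2^{-l}D\,|x-y|^2 .\label{H4}
\end{align}

For $l=0$, we extend each coordinate $f_i$ with Lipschitz constant $1/\|e_i\|$,
by McShane's theorem. Then \eqref{H3} and \eqref{H4} are clear.

Let $l\ge1$. By \eqref{H1}, $f$ is $1$-Lipschitz for the Euclidean seminorm
$(\sum_i\varphi^{\tau l}_iz_i^2)^{1/2}$. Kirszbraun's theorem gives an extension
$G^\tau$ with the same property. Let $w_i=\sum_\tau p_\tau\varphi^{\tau l}_i$,
and define
\[
F^l_i=\frac1{w_i}\sum_\tau p_\tau\varphi^{\tau l}_iG^\tau_i .
\]
(If $w_i=0$, then $b_{il}=0$ by \eqref{L3}, and we set $F^l_i=F^0_i$.) By
Jensen's inequality,
\[
w_i\big(F^l_i(x)-F^l_i(y)\big)^2
\le\sum_\tau p_\tau\varphi^{\tau l}_i\big(G^\tau_i(x)-G^\tau_i(y)\big)^2 .
\]
By \eqref{L2}, the right-hand side is at most $2^lD^{-1}|x-y|^2$ for each $i$.
Its sum over $i$ is at most $|x-y|^2$. Since $b_{il}\le2\cdot2^{-l}Dw_i$ by
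\eqref{L3}, the claim follows.

Taking the geometric mean of the bounds that come from \eqref{H3} and
\eqref{H4}, we find that for any set $A$ of coordinates,
\begin{equation}\label{H5}
\sum_{i\in A}b_{il}\big(F^l_i(x)-F^l_i(y)\big)^2
\le2\big(2^{-l}D\cdot\#(A)\big)^{1/2}|x-y|^2 .
\end{equation}

For each $i$, let $l(i)$ be an index $l$ that maximizes $2^{l/2}b_{il}$. We set
$F_i=F_i^{l(i)}$. Then $F$ extends $f$, and for all $\tau$ and $j$,
\[
\varphi^{\tau j}_i\le b_{ij}\le2^{(l(i)-j)/2}\,b_{i\,l(i)} .
\]
For each $l$, we apply \eqref{H5} to the set
$A=\{i:\varphi^{\tau j}_i>0,\ l(i)=l\}$, which has at most $s_{\tau j}$
elements. The powers of $2^l$ cancel. Summing over $l$ and $j$, we obtain
\[
T_\tau(F)\le2\Lambda\sqrt D\,\sum_{j=0}^J\big(2^{-j}s_{\tau j}\big)^{1/2}.
\]
By \eqref{L4} and the Cauchy--Schwarz inequality,
$\sum_\tau p_\tau(2^{-j}s_{\tau j})^{1/2}\le1$. This proves \eqref{H2}.
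\end{proof}

\begin{remark}
The Hilbert structure entered only through Kirszbraun's theorem. Suppose that
$1$-Lipschitz maps from subsets of a metric space $X$ into Hilbert space extend
to $X$ with constant $M$. Then the same proof gives the constant
$\sqrt2\,M\Lambda D^{1/4}$ for maps into $2$-convex unconditional norms on
$\R^D$.
\end{remark}

\section{Examples}\label{examples}

Let $\one=(1,\dots,1)\in\R^D$. For $a,b\in\{0,1\}^D$, let $h(a,b)$ be the number
of coordinates in which $a$ and $b$ differ.

\begin{lemma}\label{cube}
Let $\|\cdot\|$ be unconditional and invariant under permutations of the
coordinates. Let $G:\{0,1\}^D\to\R^D$. Suppose that $\|G(a)-G(b)\|\le M_1$
whenever $h(a,b)=1$, and that $\|G(a)-a\|\le M_2$ for all $a$. Then
\[
\frac{M_1}{\|e_1\|}+\frac{2M_2}{\|\one\|}\ge1 .
\]
\end{lemma}

\begin{proof}
We have $|z_i|\le\|z\|/\|e_1\|$. Averaging $(|z_1|,\dots,|z_D|)$ over all
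permutations, we also have $\frac1D\sum_i|z_i|\le\|z\|/\|\one\|$. Let $a$ be
uniformly distributed in $\{0,1\}^D$, and set
\[
c=\frac2D\sum_i\mathbb E\big[(2a_i-1)\,G_i(a)\big].
\]
The quantity $2\,\mathbb E[(2a_i-1)G_i(a)]$ is the average increment of $G_i$
along the edges in direction $i$. Hence $c\le M_1/\|e_1\|$. On the other hand,
\[
1-c=\frac2D\sum_i\mathbb E\big[(2a_i-1)(a_i-G_i(a))\big]
\le\frac{2M_2}{\|\one\|}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\delta=\sqrt D$. Set $\beta_0=0$, and $\beta_k=\omega(\delta+k)$ for
$k\ge1$. The increments $\beta_k-\beta_{k-1}$ are nonnegative and nonincreasing,
since $\omega$ is concave and $\beta_2-\beta_1\le\omega(1)\le\beta_1$. So
\[
\|z\|=\sum_{k=1}^D(\beta_k-\beta_{k-1})\,z_k^*
\]
is a norm as in Lemma \ref{cube}, where $z_1^*\ge\dots\ge z_D^*$ are the numbers
$|z_i|$ in decreasing order. We have $\|a-b\|=\beta_{h(a,b)}$ for
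$a,b\in\{0,1\}^D$.

Let $X$ consist of points $x_a$ and $y_a$, for $a\in\{0,1\}^D$. We join $x_a$ to
$x_b$ by an edge of length $1$ when $h(a,b)=1$, and we join $y_a$ to $x_a$ by an
edge of length $\delta$. We give $X$ the shortest-path metric. Let $E$ be the
set of all $y_a$, and let $f(y_a)=a$. Since $d(y_a,y_b)=2\delta+h(a,b)$ for
$a\neq b$, the map $f$ has modulus $\omega$.

Let $F$ extend $f$, and let $M$ be the largest of the ratios
$\|F(x)-F(y)\|/\omega(\sqrt D\,d(x,y))$. We apply Lemma \ref{cube} to
$G(a)=F(x_a)$, with $M_1=M\omega(\sqrt D)$ and $M_2=M\omega(D)$. Since
$\|e_1\|\ge\omega(\sqrt D)$ and $\|\one\|\ge\omega(D)$, we get $3M\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hilbert}(B)]
Let $\kappa=D^{1/4}$, and let
\[
\|z\|=\max\big(\|z\|_{\ell_\infty},\ \kappa^{-1}\|z\|_{\ell_2}\big).
\]
This norm is $2$-convex, with $\|e_1\|=1$ and $\|\one\|=\kappa$. Let $u_a$, for
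$a\in\{0,1\}^D$, be orthonormal vectors in $\ell_2$. In $H=\ell_2^D\oplus\ell_2$,
set
\[
x_a=(\kappa^{-1}a,\,0),\qquad y_a=(\kappa^{-1}a,\,u_a).
\]
Let $E$ be the set of all $y_a$, and let $f(y_a)=a$. For $a\ne b$,
\[
\|a-b\|^2=\max\big(1,\ \kappa^{-2}h(a,b)\big)
\le2+\kappa^{-2}h(a,b)=|y_a-y_b|^2 .
\]
So $f$ is $1$-Lipschitz. Let $F$ be an $M$-Lipschitz extension. We apply Lemma
\ref{cube} to $G(a)=F(x_a)$, with $M_1=M/\kappa$ and $M_2=M$. This gives
$3M/\kappa\ge1$.
\end{proof}

\end{document}
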